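\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\def \C{{\mathbb C}}
\def \Z{{\mathbb Z}}
\def \p{{\mathbb P}}
\def \Q{{\mathbb Q}}
\def \R{{\mathbb R}}
\def \A{{\mathbb A}}
\def \NS{{\rm NS}}
\def \Hom{{\rm Hom}}
\def \Ext{{\rm Ext}}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\begin{document}
\title{Potential density of rational points on moduli spaces\\ of sheaves on a $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

One says that a variety $X$ over a number field $K$ has potentially dense rational points when $X(K')$ is Zariski dense for a suitable finite extension $K'/K$. As a particular case of Campana's conjecture \cite{campana}, this should hold whenever the canonical bundle of $X$ is trivial. The case of abelian varieties is classical. For hyper-K\"ahler varieties, the known results mostly start from an abelian fibration or from a self-map of infinite order.

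In dimension two, Bogomolov and Tschinkel \cite{BT} treated the $K3$ surfaces which are elliptic or have infinitely many automorphisms. Hassett and Tschinkel \cite{HT} showed that for every $K3$ surface $S$, potential density holds on some Hilbert scheme $S^{[n]}$, by choosing $n$ so that $S^{[n]}$ is birational to a family of Jacobians. Gong \cite{gong} recently extended this to all hyper-K\"ahler varieties of the known deformation types which admit a rational Lagrangian fibration, and in particular to those of Picard number at least $5$.

In the absence of a fibration, Amerik and Voisin \cite{AV} used a rational self-map of degree $16$ to prove potential density for the varieties of lines of many cubic fourfolds. Their hypothesis was weakened in \cite{ABR} and removed by Xu \cite{xu}, who also deals with the associated hyper-K\"ahler eightfolds.

In this paper we study the moduli spaces of stable sheaves on an arbitrary $K3$ surface $S$. They are indexed by the primitive vectors $v=(r,c,s)$ of the Mukai lattice
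$$N=\Z\oplus \NS(S_\C)\oplus\Z ,$$
and the space $M(v)$ is hyper-K\"ahler of dimension $2n=v^2+2$. If $\NS(S_\C)$ is generated by a class of square $2e$, then $M(v)$ has a rational Lagrangian fibration only when $e(n-1)$ is a square, and it often has only finitely many birational automorphisms. Let us call $v$ {\it even} if $v\cdot N\subset2\Z$, and {\it odd} otherwise. In particular $v$ is odd if $r$ or $s$ is odd, or if the moduli space is fine. Our main result is the following.

\begin{theo}\label{main}
Let $S$ be a $K3$ surface over a number field. There is an integer $n_0$ with the following property. Let $X$ be a variety over a number field such that $X_\C$ is birational to a moduli space $M(v)$ of dimension at least $2n_0$. Then rational points are potentially dense in $X$ in each of the following cases:

1) the vector $v$ is odd;

2) the group of birational automorphisms of $X_\C$ is infinite;

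3) the geometric Picard number of $S$ is at least $2$.
\end{theo}

There are finitely many birational classes of moduli spaces in each dimension (Lemma \ref{reduction}). So Campana's conjecture holds for all but finitely many moduli spaces on a $K3$ surface of Picard number at least $2$, and for all but finitely many fine moduli spaces on any $K3$ surface. Nothing is assumed about the rational points of $S$. Remark \ref{example} gives examples covered by the theorem which have no Lagrangian fibration, have finitely many birational automorphisms, and are not birational to a Hilbert scheme.

Let us also say what the theorem leaves open. When $S$ has Picard number $1$, it does not cover the even vectors for which $M(v)$ has finitely many birational automorphisms; those with a Lagrangian fibration are treated in \cite{gong}. The integer $n_0$ is not effective, and the method says nothing about $S$ itself.

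If $C$ is a sum of two very ample classes on $S$, we call {\it Jacobian fibration} any component of the relative Picard scheme of the family of smooth curves in $|C|$. Potential density on these varieties is easy, and Theorem \ref{main} will follow from a geometric statement.

\begin{theo}\label{geometric}
Let $S$ be a complex projective $K3$ surface and let $v\in N$ be primitive, with $v^2$ large enough.

1) If $v$ is odd, $M(v)$ is rationally dominated by a product of Jacobian fibrations.

2) If $v$ is even, $M(v)$ contains a prime divisor of positive Beauville--Bogomolov square which is rationally dominated by the product of a projective space and of Jacobian fibrations.
\end{theo}

The proof has two ingredients. The first one is a way of adding moduli spaces: if $a$ and $b$ have positive squares and $a\cdot b=1$, then forming extensions gives a dominant rational map
$$M(a)\times M(b)\dashrightarrow M(a+b).$$
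The model for this is Voisin's map \cite{voisin} from the square of the variety of lines of a cubic fourfold to the eightfold of twisted cubics, which Chen \cite{chen} described in terms of extensions. The general construction is given in section \ref{secext}, together with a variant for $a\cdot b=2$ which produces a divisor.

The second ingredient, developed in section \ref{secvect}, is arithmetic. We break $v$ into pieces by solving the equation $a\cdot(v-a)=1$ repeatedly, somewhat as in the Euclidean algorithm of King and Schofield \cite{KS} for bundles on curves. The difficulty is that the process must end exactly on Jacobian fibrations, since a single remaining factor of small dimension, such as $S$, would be fatal for potential density. Duke's equidistribution theorem allows us to start. An elementary descent then brings the ranks of all pieces below a fixed bound while their dimensions stay large. We finish by a local-to-global argument and by representing an integer as a sum of squares.

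\section{Preliminaries}\label{preli}

We work over $\C$ unless otherwise stated. Write $\NS=\NS(S)$ and let $\rho$ be its rank. The lattice $N$ carries the even form
$$(r,c,s)\cdot(r',c',s')=c\cdot c'-rs'-r's,$$
of signature $(2,\rho)$. We call $r$ the rank of $v=(r,c,s)$; it may be negative. We put $n(v)=v^2/2+1$. We fix a norm on $N_\R$, and a class $H$ which is twice a very ample class, and we write $H^2=2d$.

We will use the following facts about Bridgeland's distinguished space of stability conditions $\sigma$ on $S$.

\begin{itemize}
\item Let $\Omega\in N_\C$ be such that its real and imaginary parts span a positive plane, with the standard orientation, which is not orthogonal to any class of square $-2$. Then $Z(u)=\Omega\cdot u$ is the central charge of some $\sigma$ (\cite{bridgeland}, Theorem 1.1).
\item Objects without negative self-extensions form an algebraic stack \cite{lieblich}. The $\sigma$-stable objects of given phase and class $u$ form an open substack of finite type \cite{toda}. If it is not empty, then $u^2\geq-2$ and the moduli space is smooth of dimension $u^2+2$.
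\item If $v$ is primitive, $v^2>0$ and $\sigma$ is generic, this moduli space $M_\sigma(v)$ is a projective irreducible hyper-K\"ahler manifold with N\'eron--Severi lattice $v^\perp\subset N$ (\cite{yoshioka}, \cite{BM1}). Moduli spaces of Gieseker stable sheaves are particular cases. There is a universal family if $v\cdot N=\Z$.
\item The birational class of $M_\sigma(v)$, which we denote by $M(v)$, does not depend on $\sigma$. It is unchanged when one applies to $v$ a Hodge isometry of $H^*(S,\Z)$ (\cite{BM2}, Theorem 1.1 and Corollary 1.3).
\end{itemize}

Thus $M(v)$ depends only on the orbit of $v$ under the arithmetic group $\Gamma$ of isometries of $N$ acting as $\pm1$ on the discriminant group. This group contains $-1$, the exchange of $r$ and $s$, and the twists
$$(r,c,s)\mapsto(r,\ c+rD,\ s+c\cdot D+rD^2/2),\qquad D\in\NS .$$
If $C$ is a sum of two very ample classes and $(0,C,t)$ is primitive, with $t\neq0$, then $M(0,C,t)$ is birational to a Jacobian fibration.

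\begin{lemm}\label{reduction}
There are constants $A>\epsilon>0$ such that every $v$ with $v^2>0$ is $\Gamma$-equivalent to a vector of norm at most $A\sqrt n$ whose rank satisfies $\epsilon\sqrt n\leq|r|\leq A\sqrt n$, where $n=n(v)$.
\end{lemm}
{\bf Proof.} Let $G$ be the identity component of $SO(N_\R)$, let $e\in N_\R$ have square $1$, and let $L\subset G$ be its connected stabilizer. Write $v=\sqrt{v^2}\,ge$ with $g\in G$. To bound the norm, it suffices to find a compact subset of $(\Gamma\cap G)\backslash G$ which meets every orbit of $L$.

If $\rho=1$, the orbits are the geodesics of a hyperbolic surface of finite area, and a complete geodesic cannot remain in a small neighbourhood of a cusp. If $\rho\geq2$, we use the theorem of Dani and Margulis \cite{DM}: there is a compact set which meets the orbit of $g$ under a unipotent one-parameter subgroup $U$, unless $gUg^{-1}$ lies in a proper parabolic subgroup defined over $\Q$. The group $gLg^{-1}$ preserves no non-zero isotropic subspace, so it lies in none of these countably many parabolic subgroups. Since $L$ is generated by the conjugates of any non-trivial unipotent one-parameter subgroup $U\subset L$, the theorem applies to a very general conjugate.

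Finally, the vectors $(0,0,1)$, $(1,0,0)$ and $(1,D,D^2/2)$, for $D$ in a basis of $\NS$, span $N$ and lie in a single $\Gamma$-orbit. The pairing of $v$ with one of them is at least a constant times $\sqrt n$ in absolute value. Applying one of finitely many elements of $\Gamma$, we get the lower bound for $|r|$.
\cqfd

The next lemma is a variant of the argument of \cite{HT}.

\begin{lemm}\label{jacobian}
If $S$ is defined over a number field, rational points are potentially dense in every Jacobian fibration.
\end{lemm}
{\bf Proof.} Let $\nu:\p^1\to S$ be the normalization of a rational curve \cite{MM}, defined over $\overline\Q$. Consider the triples $(D,x,y)\in|C|\times\p^1\times\p^1$ such that $D$ is smooth, $\nu$ embeds the subscheme $x+y$, and $\nu^*D\geq x+y$. They form an open subset $W$ of a projective bundle over an open subset of $\p^1\times\p^1$, so $W$ is rational.

The image of $S$ under $|C|$ contains no line. Hence $W$ dominates $|C|$. For the same reason a general hyperplane containing a tangent line of $\nu(\p^1)$ cuts out a smooth curve, so that $W$ contains points with $x=y$. The section $\xi=x-y$ of the relative Jacobian over $W$ thus vanishes somewhere but not identically. It is therefore not a torsion section.

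The geometric generic Jacobian is simple, because $b_1(S)=0$ and the monodromy is Zariski dense in the symplectic group (\cite{deligne}, 5.10). So for any degree $e$, the sections $ex+m\xi$, $m\in\Z$, are Zariski dense in the relative ${\rm Pic}^e$ over $W$. They are rational varieties over one and the same number field, which proves the lemma.
\cqfd

\noindent{\bf Proof of Theorem \ref{main}, assuming Theorem \ref{geometric}.} The Jacobian fibrations and $X$ are defined over $\overline\Q$. A dominant rational map between complex varieties defined over $\overline\Q$ specializes to one defined over $\overline\Q$. So case 1) follows from Lemma \ref{jacobian}.

In case 2) we may assume that $v$ is even. Let $Y\subset M(v)$ be the divisor given by Theorem \ref{geometric}. Birational automorphisms are isomorphisms in codimension $1$ and act on $H^2(M(v),\Z)$ by Hodge isometries, with finite kernel \cite{huybrechts}. So one of them, say $g$, acts with infinite order. After spreading out and specializing, we may assume that the hyper-K\"ahler model, $Y$, its parameterization and $g$ are defined over a number field, over which $Y$ has dense rational points. A Hodge isometry fixing a $(1,1)$-class of positive square has finite order. Hence the divisors $g^m(Y)$ are distinct, and their union is Zariski dense.

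It remains to reduce case 3) to case 2). If $M(v)$ has finitely many birational automorphisms, reflections generate a subgroup of finite index in $O(v^\perp)$ (\cite{markman}, Theorem 6.18 and Lemma 6.23). By Nikulin \cite{nikulin}, there are finitely many hyperbolic lattices of given rank $\geq3$ with this property, up to scaling. Here the scaling factor is bounded: if the form on the primitive hyperplane $v^\perp$ is divisible by $m$, then $m$ divides ${\rm disc}\,N$. On the other hand
$$|{\rm disc}\,v^\perp|=|{\rm disc}\,N|\,v^2/\gamma^2,$$
where $v\cdot N=\gamma\Z$ and $\gamma$ divides ${\rm disc}\,N$. So $v^2$ is bounded.
\cqfd

\begin{rema}\label{example}{\rm
Let $\NS=\Z h$ with $h^2=2$, and let $v=(r,h,-r)$ with $r\equiv3$ mod $10$. This vector is odd, and $n-1=r^2+1$ is not a square, so there is no rational Lagrangian fibration. The class $(1,0,1)$ has square $-2$ and is orthogonal to $v$. It gives a divisorial contraction \cite{BM2}, so that the group of birational automorphisms is finite. Finally, a primitive isotropic vector has the form $w=\pm(x^2,xyh,y^2)$, and $\pm r(w\cdot v)\equiv(rx+y)^2$ mod $5$. Hence $w\cdot v\neq\pm1$, and $M(v)$ is not birational to the Hilbert scheme of any $K3$ surface.}
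\end{rema}

\section{Stability of extensions}\label{secext}

This section is devoted to the following two results.

\begin{prop}\label{addition}
Let $a,b\in N$ have positive squares, with $a\cdot b=1$ and $a+b$ primitive. Then there is a dominant rational map $M(a)\times M(b)\dashrightarrow M(a+b)$.
\end{prop}

\begin{prop}\label{divisor}
Consider a sequence of pairs of odd vectors $a,b$ with $a\cdot b=2$, such that $v=a+b$ is even and primitive and $n=n(v)$ tends to infinity. Assume that $a/\sqrt n$ and $b/\sqrt n$ converge to a basis of a positive plane. Then for $n$ large, $M(v)$ contains a prime divisor of positive square which is rationally dominated by the product of $M(a)\times M(b)$ and a projective space.
\end{prop}

We begin with a construction common to both. Put $v=a+b$ and $\kappa=a\cdot b$. In both cases $a\cdot N=b\cdot N=\Z$, and $\Lambda=\R a+\R b$ is a positive plane. Its orthogonal is negative definite. Let $\pi$ be the orthogonal projection onto $\Lambda$, and let $\Pi\subset\Lambda$ be the closed parallelogram with vertices $0,a,b,v$.

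Choose $\Omega_0$ whose real and imaginary parts form an oriented basis of $\Lambda$. For $\Omega$ close to $\Omega_0$, define real numbers $x(u),y(u)$ by
$$Z(u)=x(u)Z(a)+y(u)Z(b).$$
We choose $\Omega$, and a stability condition $\sigma$ above it, with the following properties.

\begin{enumerate}
\item[(i)] If $u^2\geq-2$ and $0\leq x(u),y(u)\leq1$, then $\pi(u)\in\Pi$.
\item[(ii)] If $z\in N\cap\Lambda^\perp$ has square $-2$, then $x(z)y(z)<0$.
\item[(iii)] Non-proportional elements of $N$ have $\R$-independent central charges.
\end{enumerate}

Property (i) holds at $\Omega_0$, hence near $\Omega_0$, because only finitely many $u$ with $u^2\geq-2$ have bounded central charge. Property (ii) is open. It holds at $\Omega_0+t\,(\Omega_0\cdot(a-b))\,\xi$ for $\xi\in\Lambda^\perp$ general and $t\neq0$ small. Property (iii) holds for very general $\Omega$.

Exchanging $a$ and $b$ if necessary, we may assume that the objects $A\in M_\sigma(a)$ and $B\in M_\sigma(b)$ have phases $\phi<\phi'<\phi+1$. They lie in a common heart, and $\Hom(B,A)=0$. Let $h$ be the generic dimension of $\Hom(A,B)$. On a dense open subset $\mathcal U\subset M_\sigma(a)\times M_\sigma(b)$, Serre duality gives
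$$\dim\Ext^1(B,A)=\kappa+h.$$
Let $\mathcal E$ be the stack of non-split extensions $0\to A\to E\to B\to0$ with $(A,B)\in\mathcal U$. Its moduli space is a projective bundle over $\mathcal U$, and
$$\dim\mathcal E=(a^2+1)+(b^2+1)+\kappa+h=v^2+2-\kappa+h .$$
The fibers of the map which sends an extension to the object $E$ have tangent spaces $\Hom(A,B)$, so they have dimension at most $h$.

By the stable factors of $E$ we mean the Jordan--H\"older factors of its Harder--Narasimhan factors, counted with multiplicity. Their phases lie in $[\phi,\phi']$ and their classes add up to $v$. By (i), these classes project into $\Pi$, and there are finitely many possibilities for them. The following estimate is of a kind familiar from the work of Yoshioka; the filtration used in its proof is borrowed from Crawley-Boevey \cite{CB}.

\begin{lemm}\label{dimension}
The objects of class $v$ whose stable factors have phases in $[\phi,\phi']$ and classes $u_1,\ldots,u_l$ form a subset of the stack of objects of dimension at most
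$$v^2/2+\sum_j(u_j^2/2+1).$$
\end{lemm}
{\bf Proof.} Let $E_0$ be such an object. Given $E_{i-1}\neq0$, choose a stable quotient $T_i$ of its last Harder--Narasimhan factor, of the same phase. Let $m_i=\dim\Hom(E_{i-1},T_i)$, and let $E_i$ be the kernel of the natural surjection $E_{i-1}\to T_i^{m_i}$. Let $w_i$ be the class of $T_i$.

Put $m_i'=m_j$ if $j$ is the first index after $i$ with $T_j\cong T_i$, and $m_i'=0$ if there is no such index. The phases of the $T_j$ do not decrease, so $\Hom(T_j,T_i)=0$ when $j>i$ and $T_j\not\cong T_i$. It follows that $\dim\Hom(E_i,T_i)\leq m_i'$. By Serre duality,
$$\dim\Ext^1(T_i,E_i)-\dim\Hom(T_i,E_i)\leq m_i'+\sum_{j>i}m_j\,w_i\cdot w_j .$$
Fix the numerical data and the pattern of isomorphisms between the $T_i$. The stack of these filtrations then has dimension at most
$$\sum_T(w_T^2+2)-\sum_im_i^2+\sum_im_im_i'+\sum_{i<j}m_im_j\,w_i\cdot w_j,$$
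where $T$ runs over the distinct stable factors and $w_T$ is the class of $T$. The last sum equals $v^2/2-\sum_im_i^2w_i^2/2$. So the bound is $v^2/2$ plus, for each $T$, the quantity
$$w_T^2+2-\frac{w_T^2}{2}\sum_{T_i\cong T}m_i^2-\sum_{T_i\cong T}(m_i^2-m_im_i').$$
The last sum is a positive definite integral form in the $m_i$, so it is at least $1$. If $w_T^2\geq0$, the quantity is therefore at most $w_T^2/2+1$. If $w_T^2=-2$, then $T$ is rigid, and by (iii) it is the only stable object of its phase. It thus occurs for a single index $i$, and the quantity is $0=w_T^2/2+1$. As all the terms $u_j^2/2+1$ are non-negative, the lemma follows.
\cqfd

Consequently, the locus in $\mathcal E$ where the stable factors of $E$ have classes $u_1,\ldots,u_l$ has codimension at least
\begin{equation}\label{codim}
2-\kappa+\sum_{j=1}^l\Big(\frac{u_j\cdot(v-u_j)}{2}-1\Big).
\end{equation}

We observe that at most one of the $u_j$ belongs to $\{a,b\}$. Otherwise, looking at the coordinates $x$ and $y$, we would have $l=2$ and $\{u_1,u_2\}=\{a,b\}$. Then $E$ would have a stable subobject $B'$ of class $b$. Since $\Hom(B',A)=0$, this subobject would map isomorphically onto $B$ and split the extension.

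To estimate (\ref{codim}), put $g(z)=z\cdot(v-z)$ for $z\in\Lambda$. Then
$$u\cdot(v-u)=g(\pi u)-(u-\pi u)^2\geq g(\pi u),$$
$$g(xa+yb)=x(1-x)a^2+y(1-y)b^2+\kappa\big(x(1-y)+y(1-x)\big).$$
So $g$ is positive on $\Pi\setminus\{0,v\}$.

\medskip

\noindent{\bf Proof of Proposition \ref{addition}.} We claim that $u\cdot(v-u)\geq2$ for every $u\in N\setminus\{0,a,b,v\}$ with $\pi u\in\Pi$.

If $\pi u$ is $0$ or $v$, this holds because $N\cap\Lambda^\perp$ is even and negative definite. Otherwise, the pairings of $u$ and of $v-u$ with $a$ and $b$ are positive integers. So $z=\pi u$ lies in the parallelogram
$$1\leq z\cdot a\leq a^2,\qquad 1\leq z\cdot b\leq b^2 .$$
Its vertices are $a$, $b$, $z_0$ and $v-z_0$, where $z_0\cdot a=z_0\cdot b=1$. We have $g(a)=g(b)=1$ and
$$g(z_0)=g(v-z_0)=2-\frac{a^2+b^2-2}{a^2b^2-1}>1 .$$
Since $g$ is strictly concave, $g(\pi u)\geq1$, with equality only if $\pi u\in\{a,b\}$. In that case $u\neq\pi u$. So $u\cdot(v-u)>1$, which proves the claim.

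If $l\geq2$, the number (\ref{codim}) is therefore at least $1/2$. Hence the general extension $E$ is stable. The image of $\mathcal E$ has dimension at least $v^2+1$, which is the dimension of the stack of stable objects. So our projective bundle over $\mathcal U$ dominates $M_\sigma(v)$. As $M_\sigma(v)$ is not uniruled, the map factors through $\mathcal U$.
\cqfd

\noindent{\bf Proof of Proposition \ref{divisor}.} Let $u\notin\{a,b,v\}$ be the class of a stable factor. We claim that $u\cdot(v-u)\geq4$ if $n$ is large. This integer is even because $v$ is even, so suppose that it is at most $2$.

If $g(\pi u)=0$, then $u$ or $v-u$ is a class of square $-2$ in $\Lambda^\perp$. This contradicts (ii), since $0\leq x(u),y(u)\leq1$. So $0<g(\pi u)\leq2$, and $(u-\pi u)^2>-2$. By the formula for $g$, there is a vertex $w$ of $\Pi$ such that $z=u-w$ satisfies $(\pi z)^2=O(1/n)$. We have $z^2>-2$, hence $z^2\geq0$, and thus
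$$(\pi z)^2-(z-\pi z)^2\leq2(\pi z)^2=O(1/n).$$
As $n\to\infty$, the left hand side converges to a positive definite quadratic form in $z$. So $z=0$ for $n$ large, which is a contradiction.

If $l\geq2$, at least two of the $u_j$ lie outside $\{a,b\}$, and (\ref{codim}) is at least $2$. So the unstable extensions have codimension at least $2$ in $\mathcal E$. The stable ones sweep out an irreducible subvariety $Y\subset M_\sigma(v)$ of codimension at most $1$.

A general line $\ell$ in a general fiber $\p(\Ext^1(B,A))$ consists of stable objects. The family over $\ell$ is an extension of $B\boxtimes\mathcal O$ by $A\boxtimes\mathcal O(1)$. Hence a class $\alpha\in v^\perp$ has degree $\pm\alpha\cdot a$ on $\ell$. In particular $\ell$ is not contracted, so $Y$ is uniruled, and it is a divisor.

The class of $Y$ is found as in \cite{CMP}. Choose a generically finite cover of $Y$ which is fibered by such lines. The symplectic form $\omega$ comes from the base of this fibration, so $\int_Y\alpha\,(\omega\overline\omega)^{n-1}$ is a constant multiple of $\alpha\cdot a$. By the Fujiki relation, it is also a non-zero multiple of the pairing of $\alpha$ with $Y$. So the class of $Y$ is proportional to the projection of $a$ onto $v^\perp$. This vector lies in $\Lambda$, and hence has positive square.
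\cqfd

\section{Study of Mukai vectors}\label{secvect}

Our goal in this section is to prove Theorem \ref{geometric}. Let us call a primitive vector $v$ of positive square {\it good} if $M(v)$ is rationally dominated by a product of Jacobian fibrations. This property is invariant under $\Gamma$.

Put $\kappa=1$ if $v$ is odd and $\kappa=2$ if $v$ is even. A {\it splitting} of $v$ is a decomposition $v=a+b$ into odd vectors with $a\cdot b=\kappa$. The two pieces are automatically primitive. By Proposition \ref{addition}, a primitive odd vector which splits into two good vectors is good. In terms of the {\it difference} $u=a-b$, we have
$$u\equiv v\ {\rm mod}\ 2N,\qquad u^2=v^2-4\kappa,\qquad n(a)-n(b)=u\cdot v/2 .$$
For $\kappa=1$, the first two conditions characterize differences of splittings, and $n(a)+n(b)=n(v)$.

After a twist, a vector $v=(r,c,s)$ with $r\neq0$ can be assumed {\it normalized}, in the following sense: $c/r$ lies in a fixed bounded subset of $\NS_\R$, and if $v$ is odd, then $r$ or $s$ is odd. Indeed, one first arranges the parity, and then twists by elements of $2\NS$.

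\subsection{A Linnik type argument}

Let $v$ be normalized. Choose $c_0\equiv c$ mod $4\NS$ in a fixed finite set of representatives, and put
$$f(k)=\frac{(c_0+2kH)^2-v^2}{2}+2\kappa .$$
This is an integral quadratic polynomial with leading coefficient $4d$. Since $H\in2\NS$, we have $f(k)\equiv rs+2$ mod $4$ if $v$ is odd, and $f(k)\equiv rs+4$ mod $8$ if $v$ is even.

\begin{lemm}\label{twoadic}
There exist an integer $k^*$ and a power $\delta_0$ of $2$ dividing $8d$ with the following property. For every $k\equiv k^*$ mod $8d$ and every odd divisor $q$ of $f(k)$, the vector
$$u=\big(q\delta_0,\ c_0+2kH,\ f(k)/(q\delta_0)\big)$$
is the difference of a splitting of $v$.
\end{lemm}
{\bf Proof.} In all cases $u^2=v^2-4\kappa$. If $r$ is odd, take $\delta_0=1$ and any $k^*$.

If $v$ is odd and $r$ is even, then $s$ is odd and $f$ takes even values. Since $f(0)-2f(1)+f(2)=8d$, there is $k^*\in\{0,1,2\}$ such that the largest power $\delta_0$ of $2$ dividing $f(k^*)$ divides $8d$. For $k\equiv k^*$ mod $8d$ we have $f(k)\equiv f(k^*)$ mod $16d$. So the last coordinate of $u$ is odd, and $u\equiv v$ mod $2N$.

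If $v$ is even, take $\delta_0=2$ and any $k^*$. Then $u\equiv v$ mod $2N$. Writing $u=(r',c',s')$, we have $(r'/2)(s'/2)\not\equiv(r/2)(s/2)$ mod $2$. Hence the first or the last coordinate of $(v\pm u)/2$ is odd.
\cqfd

When $|r|$ is small compared with $\sqrt n$, these splittings can be chosen with pieces of almost equal dimensions.

\begin{lemm}\label{real}
Let $v=(r,c,s)$ with $r\neq0$, let $\delta\neq0$ and $Q>0$ be integers, and let $c_1\in\NS$. Assume that $\delta$, $Q$ and the components of $c/r$ and $c_1$ orthogonal to $H$ are bounded by a given constant. If $n=n(v)$ is large, every residue class mod $Q$ contains an integer $k$ for which the vector $u=(\delta,c_1+2kH,s')\in N_\Q$ of square $v^2-4$ satisfies
$$|u\cdot v|\leq C_0|r|\sqrt n .$$
The number $C_0$ and the lower bound for $n$ depend only on $S$, $H$ and the given constant.
\end{lemm}
{\bf Proof.} Computing the square of the rank $0$ vector $u-(\delta/r)v$, we find
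\begin{equation}\label{identity}
\frac{2\delta}{r}\,u\cdot v=u^2+\frac{\delta^2}{r^2}v^2-\Big(c_1+2kH-\frac\delta rc\Big)^2 .
\end{equation}
The sum of the first two terms on the right is positive, of the order of $n$, and independent of $k$. The last square is $2dy^2+O(1)$, where $y$ runs through a real arithmetic progression of difference $2Q$. So the right hand side is $O(\sqrt n)$ for a suitable $k$.
\cqfd

When $|r|$ is comparable to $\sqrt n$ this estimate is useless, and we need the following result.

\begin{prop}\label{linnik}
Consider a sequence of normalized vectors $v$ such that $v^2\to\infty$ and $v/\sqrt{v^2}$ converges to a vector $\hat v$ of non-zero rank. Let $\tau$ be the real number for which $\hat u=(0,H,\tau)/\sqrt{2d}$ is orthogonal to $\hat v$. Then along a subsequence, there are splittings of $v$ whose differences satisfy $u/\sqrt{v^2}\to\hat u$.
\end{prop}

We will use Duke's theorem \cite{duke} in the adelic form of \cite{ELMV}, Theorem 4.6. Let $G=PGL_2$ and let $G(\A)^+$ be the image of $SL_2(\A)$. Consider a sequence of sets $T(\Q)\backslash T(\A)g\subset G(\Q)\backslash G(\A)$, with $T$ a maximal torus anisotropic over $\Q$, whose discriminants tend to infinity. Then every weak limit of their natural probability measures is a probability measure invariant under $G(\A)^+$.

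\medskip

\noindent{\bf Proof of Proposition \ref{linnik}.} It suffices to reach any given neighbourhood of $\hat u$ along a subsequence. We may assume that $\kappa$, $c_0$, $\delta_0$ and $k^*$ are constant, and that one of the following two cases always occurs.

1) {\it The roots of $f$ are irrational.} Let $u^\sharp$ be $(1,c_0,f(0))$ if $r$ is odd, $(f(0),c_0,1)$ if $v$ is odd and $r$ is even, and $(2,c_0,f(0)/2)$ if $v$ is even. This is the difference of a splitting, and so is any vector of the same square in the coset $u^\sharp+2\kappa N$. We may assume that this coset is constant.

Let $V=\Q\oplus\Q H\oplus\Q\subset N_\Q$, and let $G=SO(V)\cong PGL_2$ act trivially on $V^\perp$. The component of $u^\sharp$ in $V^\perp$ is constant. Let $u_0$ be its component in $V$, and let $T\subset G$ be the stabilizer of $u_0$. Our assumption on $f$ says that $u_0^2/2d$ is not a square, which means that $T$ is anisotropic. Choose $g\in G(\R)$ with $u_0=\sqrt{u_0^2}\,g\hat u$. The vector $u_0$ has bounded denominator, and one of its coordinates is $1$ or $2$. So the square of the primitive integral vector proportional to $u_0$ tends to infinity, and so does the discriminant of $T(\Q)\backslash T(\A)g$.

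Let $\mathcal K\subset G(\A_f)$ be the compact open subgroup preserving $N\otimes\widehat\Z$ and our coset. It contains the maps $(r,c,s)\mapsto(tr,c,s/t)$ for $t\in\widehat\Z^\times$, which have determinant $t$ in $PGL_2$. Hence $G(\A)=G(\Q)G(\A)^+\mathcal K$. The support of any limit measure therefore meets the image of $\mathcal K$.

Given a neighbourhood $\mathcal O$ of $1$ in $G(\R)$, we can thus write, for $v^2$ large,
$$tg=\gamma\cdot(o,k),\qquad t\in T(\A),\ \gamma\in G(\Q),\ o\in\mathcal O,\ k\in\mathcal K.$$
Put $u=\gamma^{-1}u^\sharp$. At the finite places we find $u=ku^\sharp$, so that $u\in u^\sharp+2\kappa N$. At the real place we find that the component of $u$ in $V$ is $\sqrt{u_0^2}\,o\hat u$. This settles the first case.

2) {\it The roots $k_1>k_2$ of $f$ are rational.} Then $4dk_1$ and $4dk_2$ are integers, and $k_1$ and $-k_2$ are both $\sqrt{v^2/8d}+O(1)$. Fix a large prime $q$. Choose $z\in k^*-k_1+8d\Z$, non-zero modulo $q$, with
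$$\Big|\frac{4dz}{q\delta_0}-\tau\Big|\leq\frac{64d^2}{q}.$$
Next choose an integer $0<q'\leq32d^2q$ with $q'\equiv1$ mod $32d^2$ and $q'z\equiv k_2-k_1$ mod $q$. Then $k=k_1+q'z$ is an integer congruent to $k^*$ mod $8d$, and $f(k)=4dq'z(k-k_2)$ is divisible by $qq'$. Lemma \ref{twoadic} gives a splitting whose difference $u$ has rank $qq'\delta_0$. As $q'$ and $z$ remain bounded,
$$\frac{u}{\sqrt{v^2}}=\frac1{\sqrt{2d}}\Big(0,\ H,\ \frac{4dz}{q\delta_0}\Big)+o(1).$$
Since $q$ is arbitrarily large, the proof is complete.
\cqfd

\subsection{Reduction to the case of bounded rank}

The last step will be the following statement, whose proof is given in the next subsection.

\begin{prop}\label{bounded}
Fix $r$ with $|r|>8d$. Every primitive odd vector of rank $r$ and of sufficiently large square is good.
\end{prop}

\noindent{\bf Proof of Theorem \ref{geometric}, assuming Proposition \ref{bounded}.} Let $A$ be as in Lemma \ref{reduction}. We claim that every odd vector $v$ with $n=n(v)$ large and $400d<|r|\leq A\sqrt n$ has a splitting whose difference $u$ satisfies
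$$|{\rm rank}\,u|\leq|r|/50,\qquad|u\cdot v|\leq n/50 .$$
We may assume $v$ normalized. Lemmas \ref{twoadic} and \ref{real} give the claim when $|r|\leq\sqrt n/(50C_0)$. In the remaining range, $v/\sqrt{v^2}$ stays in a compact set of vectors of non-zero rank. A sequence of counterexamples would then contradict Proposition \ref{linnik}.

The two pieces of such a splitting have ranks between $0.49|r|$ and $0.51|r|$ in absolute value, and satisfy $n(a),n(b)\geq0.49n$. Since $0.51^2<0.51^{3/2}<0.49$, neither $n/r^2$ nor $n/|r|^{3/2}$ decreases when we pass from $v$ to one of its pieces.

Let now $v$ be primitive and odd, with $n=n(v)$ very large. By Lemma \ref{reduction} we may assume that $400d<|r|\leq A\sqrt n$. We split $v$, then its pieces, and so on, stopping at a piece as soon as its rank is at most $400d$ in absolute value. Every piece $w$ which occurs satisfies
$$|{\rm rank}\,w|\leq A\sqrt{n(w)},\qquad n(w)\geq A^{-3/2}n^{1/4},$$
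so the claim applies at each step. The terminal pieces have ranks between $196d$ and $400d$ in absolute value, and large squares. They are good by Proposition \ref{bounded}. Hence $v$ is good, which proves 1).

If 2) were false, there would be a sequence of even counterexamples with $v^2\to\infty$. By Lemma \ref{reduction}, we may assume that it satisfies the hypotheses of Proposition \ref{linnik}. We get splittings $v=a+b$ such that $a/\sqrt{v^2}$ and $b/\sqrt{v^2}$ converge to $(\hat v\pm\hat u)/2$. These limits span a positive plane. For $v^2$ large, $a$ and $b$ are good by 1), and Proposition \ref{divisor} provides the required divisor. This is a contradiction.
\cqfd

\subsection{Case where the rank is bounded}

We first find enough good vectors, by splitting off pieces of rank $0$.

\begin{lemm}\label{leaves}
Let $r$ be an integer with $|r|>1$, all of whose prime factors exceed $2^{d+5}$. There is a class $h_r\in\Z/r\Z$ such that every primitive vector $v=(r,c,s)$ with $c\cdot H\equiv h_r$ and with sufficiently large square is good.
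\end{lemm}
{\bf Proof.} Let $\psi(h)=h+2d/h$. For a prime $p$ dividing $r$, fewer than $2^{d+5}$ elements of ${\mathbb F}_p$ are sent to $0$ by one of the iterates $\psi^i$, $0\leq i\leq d+4$. So there is $h\in\Z/r\Z$ such that $h,\psi(h),\ldots,\psi^{d+4}(h)$ are all units. We put $h_r=\psi^{d+4}(h)$.

Suppose that $c\cdot H\equiv\psi(h')$ for a unit $h'$, and let $k$ be any integer with $kh'\equiv1$ mod $r$. Then $c'=c-kH$ satisfies $c'\cdot H\equiv h'$. So $t=(k\,c'\cdot H-1)/r$ is an integer, which is odd, and
$$(r,c,s)=(r,c',s-t)+(0,kH,t)$$
is a splitting. The second piece is good, and $n(0,kH,t)=dk^2+1$.

Let $n=n(v)$, and choose $j$ with $5\leq j\leq d+4$ and $j\equiv n-1-c^2/2$ mod $d$. We can repeat the operation $j$ times, with arbitrary integers $k_1,\ldots,k_j$ in prescribed invertible classes $\bar k_1,\ldots,\bar k_j$ mod $r$. What remains is a vector $v_j=(r,c_j,s_j)$ with
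$$n(v_j)=n-j-d\sum_ik_i^2 .$$
The class of $c_j$ mod $r\NS$ does not depend on the choice of the $k_i$.

Since $r$ is prime to $d$, there is a sum $C$ of two very ample classes with $C\equiv c_j$ mod $r\NS$ and $C\equiv c$ mod $d\NS$. We take it in a finite set depending only on $r$, $S$ and $H$. By the choice of $j$, the number
$$m=(n-1-j-C^2/2)/d$$
is an integer. From $n(v_j)-1=c_j^2/2-rs_j\equiv C^2/2$ mod $r$, we get $m\equiv\sum\bar k_i^2$ mod $r$.

The equation $\sum k_i^2=m$, with $k_i\equiv\bar k_i$ mod $r$, is soluble over every $\Z_p$. For $p\mid r$ this follows from Hensel's lemma, and for the other primes from the four squares theorem. A positive definite form in at least five variables represents, with prescribed congruence conditions, every large integer which it so represents locally \cite{JK}. So the equation has a solution in integers when $n$ is large.

For this solution $v_j^2=C^2$. Hence $v_j$ is a twist of $(r,C,0)$, which is $\Gamma$-equivalent to $(0,C,r)$. Thus $v_j$ is good, and so is $v$.
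\cqfd

It remains to split a vector of bounded rank into vectors to which this lemma applies. We start with the local problem. Over $\Z_p$, a splitting will mean a decomposition into two vectors with pairing $1$. A vector $y=(m,e,t)$ is a piece of a splitting of $x=(r,c,s)$ if and only if
\begin{equation}\label{piece}
\delta t=1+ms-e\cdot(c-e),\qquad{\rm where}\quad\delta=2m-r .
\end{equation}
Here $\delta$ is the rank of the difference. We call it the {\it gap} of the splitting.

\begin{lemm}\label{local}
Let $x\in N\otimes\Z_p$ satisfy $x\cdot(N\otimes\Z_p)=\Z_p$. Let $l\in\{3,4\}$, and if $p=2$ assume that $l$ has the parity of the rank of $x$. Then there are splittings with non-zero gaps
$$x=x_1=y_1+x_2,\quad\ldots,\quad x_{l-1}=y_{l-1}+x_l$$
such that the ranks of $y_1,\ldots,y_{l-1},x_l$ are units.
\end{lemm}
{\bf Proof.} Each piece of a splitting again satisfies the hypothesis on pairings. If $p\geq5$, choose at each step $m$ such that $m$, $r-m$ and $2m-r$ are units, and solve (\ref{piece}) for $t$.

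Let $p=2$. A vector of odd rank splits into vectors of odd and even ranks, by (\ref{piece}) with $m$ odd. If $r$ is even, we twist so that $s$ is odd. We then take $u=(\delta,c+2kH,1)$ of square $x^2-4$, with $k$ chosen so that $\delta\neq0$. We have $\delta\equiv r+2$ mod $4$, so $u$ gives a splitting into two vectors of odd ranks. Alternating these two operations proves the lemma.

Let $p=3$. There are three operations.

(a) If $r$ is a unit, take $m\equiv r$ mod $3$ in (\ref{piece}). One piece has unit rank, and the rank of the other is divisible by $3$.

(b) If $3\mid r$, the hypothesis on $x$ gives a unit $m$ and a class $e$ with $e\cdot c-ms\equiv2$ mod $3$. Solving (\ref{piece}), we get two pieces of unit ranks. One of them satisfies $y^2=y\cdot x-1\equiv1$ mod $3$.

(c) If $r$ is a unit and $x^2\equiv1$ mod $3$, the difference $u=(3,0,(4-x^2)/6)$ gives two pieces of unit ranks.

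For $l=3$ we use (a) and then (b) if $r$ is a unit, and (b) and then (c) otherwise. For $l=4$ we first split off a vector of unit rank by (a) or (b).
\cqfd

\noindent{\bf Proof of Proposition \ref{bounded}.} Suppose that there is a sequence of normalized counterexamples $v=(r,c,s)$ with $v^2\to\infty$. Passing to a subsequence, we may assume that $c$, $c_0$ and the numbers $\delta_0,k^*$ of Lemma \ref{twoadic} are constant. That lemma gives splittings of $v$ into pieces of ranks $r_\pm=(r\pm\delta_0)/2$, which are non-zero since $|r|>8d$. Let $P$ be the finite set of primes which are at most $2^{d+5}$ or divide $rr_+r_-$. We may also assume that $s$ converges in $\Z_p$ for all $p\in P$.

We will split $v$ along the following tree. The first splitting has pieces of ranks $r_+$ and $r_-$. Each of these is then split as in Lemma \ref{local}, with $l=3$ if its rank is odd and $l=4$ if it is even. At each splitting we look for a piece of the form
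$$y=(m,\ e+kH,\ t),$$
where $m\in\Z$ and $e\in\NS$ are independent of $v$, the integer $k$ is an unknown, and $t\in\Q$ is given by (\ref{piece}). For the first splitting we take $m=r_+$ and $e=(c+c_0)/2+k^*H$.

\medskip

{\it Choice of the other $m$'s and $e$'s.} For $p\in P$, consider the $p$-adic limit of $v$ and its first splitting with $k=0$. Lemma \ref{local} completes this to a splitting along the whole tree over $\Z_p$. Since the gaps are non-zero, the $t$'s depend continuously on the other data. We choose the $m$'s and $e$'s very close to these $p$-adic solutions. Then the ranks of the terminal pieces are prime to $P$. Moreover all the $t$'s are integral at $P$, provided that the $k$'s are divisible by a high power of each $p\in P$ and that $v$ is far enough in the sequence.

We can also ensure the following property:
\begin{quote}
$(*)$ A prime $p\notin P$ divides at most one of the ranks and gaps occurring in the tree, and $p^2$ divides no gap.
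\end{quote}
For this we choose the $m$'s one after the other, starting from the top. When splitting a vector of rank $r'$, we require that $m$, $r'-m$ and $2m-r'$ be units at every prime outside $P$ which divides $r'$ or an earlier rank or gap. This is possible because such primes are at least $5$. A prime dividing two of these three numbers divides $r'$, so they are pairwise coprime outside $P$. By Dirichlet's theorem, we may assume in addition that $2m-r'$ is a product of primes of $P$ and of one large prime. Then $|m|$ and $|r'-m|$ are greater than $1$, and $(*)$ holds.

In particular, Lemma \ref{leaves} applies to the rank $r'$ of each terminal piece, and provides a class $h_{r'}$.

\medskip

{\it The primes outside $P$.} We want all the $t$'s to be integers, and each terminal piece $(r',c',s')$ to satisfy $c'\cdot H\equiv h_{r'}$ mod $r'$. Let us show that for every $v$, these conditions on the $k$'s can be met at each $p\notin P$.

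If $p$ divides no gap, all the $t$'s are integral at $p$. By $(*)$, $p$ divides the rank of at most one terminal piece. For that piece, $c'\cdot H$ is an affine function, with slope $\pm2d$, of the unknown $k$ of the splitting which produces it. So its congruence can be satisfied at $p$.

Suppose now that $p$ divides the gap $\delta$ of the splitting of a vector $x$ of the tree. Then $x\neq v$, so $x$ is a piece of a splitting of some vector $x'$. Let $r'$ be the rank of $x'$, let $\delta'$ be the gap of its splitting, and let $k,k'$ be the unknowns at $x$ and $x'$. We fix the other unknowns. By $(*)$, all the ranks and all the other gaps are units at $p$, so only the splitting of $x$ imposes a condition.

By (\ref{identity}), $x^2$ is a quadratic polynomial $F(k')$ over $\Z_p$, whose leading coefficient $\pm2dr'/\delta'$ is a unit. The difference of the splitting of $x$ has the form $(\delta,c''+zH,s'')$. Here $c''$ is orthogonal to $H$, integral at $p$ and independent of $k$ and $k'$, and $z-2k$ is a $p$-integral affine function of $k'$. We have
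$$2\delta s''=c''^2+2dz^2-F(k')+4 .$$
Since $p^2$ does not divide $\delta$, the splitting is integral at $p$ as soon as
$$2dz^2-F(k')\equiv-4-c''^2\quad{\rm mod}\ p .$$
This has a solution, because a non-degenerate binary quadratic form over ${\mathbb F}_p$ takes all values.

\medskip

{\it Conclusion.} The conditions above are congruences on the $k$'s modulo an integer $Q$ which does not depend on $v$. By the Chinese remainder theorem, for every $v$ far enough in the sequence, they are satisfied when each $k$ lies in a suitable class mod $Q$.

We now choose the $k$'s in these classes, from the top of the tree downwards, by Lemma \ref{real}. The lemma applies because the ranks, the gaps and the components orthogonal to $H$ are independent of $v$. Each vector $x$ of the tree is then split into pieces with $n=n(x)/2+O(\sqrt{n(x)})$. So the squares of all the pieces tend to infinity with $v^2$. The terminal pieces are eventually good by Lemma \ref{leaves}, and then $v$ is good by Proposition \ref{addition}. This contradiction proves the proposition, and completes the proof of Theorems \ref{geometric} and \ref{main}.
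\cqfd

\begin{thebibliography}{99}

\bibitem{ABR} E. Amerik, F. Bogomolov, M. Rovinsky. Remarks on endomorphisms and rational points, Compositio Math. 147 (2011).

\bibitem{AV} E. Amerik, C. Voisin. Potential density of rational points on the variety of lines of a cubic fourfold, Duke Math. J. 145 (2008).

\bibitem{BM1} A. Bayer, E. Macr\`{\i}. Projectivity and birational geometry of Bridgeland moduli spaces, J. Amer. Math. Soc. 27 (2014).

\bibitem{BM2} A. Bayer, E. Macr\`{\i}. MMP for moduli of sheaves on $K3$s via wall-crossing: nef and movable cones, Lagrangian fibrations, Invent. Math. 198 (2014).

\bibitem{BT} F. Bogomolov, Yu. Tschinkel. Density of rational points on elliptic $K3$ surfaces, Asian J. Math. 4 (2000).

\bibitem{bridgeland} T. Bridgeland. Stability conditions on $K3$ surfaces, Duke Math. J. 141 (2008).

\bibitem{campana} F. Campana. Orbifolds, special varieties and classification theory, Ann. Inst. Fourier 54 (2004).

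\bibitem{CMP} F. Charles, G. Mongardi, G. Pacienza. Families of rational curves on holomorphic symplectic varieties and applications to zero-cycles, arXiv:1907.10970.

\bibitem{chen} H. Chen. The Voisin map via families of extensions, Math. Z. 299 (2021).

\bibitem{CB} W. Crawley-Boevey. Normality of Marsden--Weinstein reductions for representations of quivers, Math. Ann. 325 (2003).

\bibitem{DM} S. G. Dani, G. A. Margulis. Asymptotic behaviour of trajectories of unipotent flows on homogeneous spaces, Proc. Indian Acad. Sci. Math. Sci. 101 (1991).

\bibitem{deligne} P. Deligne. La conjecture de Weil I, Publ. Math. IH\'ES 43 (1974).

\bibitem{duke} W. Duke. Hyperbolic distribution problems and half-integral weight Maass forms, Invent. Math. 92 (1988).

\bibitem{ELMV} M. Einsiedler, E. Lindenstrauss, Ph. Michel, A. Venkatesh. Distribution of periodic torus orbits and Duke's theorem for cubic fields, Ann. of Math. 173 (2011).

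\bibitem{gong} T. Gong. On potential density of rational points on hyperk\"ahler varieties, arXiv:2611.00311.

\bibitem{HT} B. Hassett, Yu. Tschinkel. Abelian fibrations and rational points on symmetric products, Internat. J. Math. 11 (2000).

\bibitem{huybrechts} D. Huybrechts. Compact hyperk\"ahler manifolds: basic results, Invent. Math. 135 (1999).

\bibitem{JK} M. J\"ochner, Y. Kitaoka. Representations of positive definite quadratic forms with congruence and primitive conditions, J. Number Theory 48 (1994).

\bibitem{KS} A. King, A. Schofield. Rationality of moduli of vector bundles on curves, Indag. Math. 10 (1999).

\bibitem{lieblich} M. Lieblich. Moduli of complexes on a proper morphism, J. Algebraic Geom. 15 (2006).

\bibitem{markman} E. Markman. A survey of Torelli and monodromy results for holomorphic-symplectic varieties, in {\it Complex and differential geometry}, Springer Proc. Math. 8 (2011).

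\bibitem{MM} S. Mori, S. Mukai. The uniruledness of the moduli space of curves of genus 11, in {\it Algebraic geometry (Tokyo/Kyoto, 1982)}, Lecture Notes in Math. 1016 (1983).

\bibitem{nikulin} V. Nikulin. On arithmetic groups generated by reflections in Lobachevsky spaces, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980); On the classification of arithmetic groups generated by reflections in Lobachevsky spaces, ibid. 45 (1981).

\bibitem{toda} Y. Toda. Moduli stacks and invariants of semistable objects on $K3$ surfaces, Adv. Math. 217 (2008).

\bibitem{voisin} C. Voisin. Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-K\"ahler varieties, in {\it $K3$ surfaces and their moduli}, Progr. Math. 315 (2016).

\bibitem{xu} Z. Xu. Potential density for hyper-K\"ahler fourfolds, arXiv:2612.42794.

\bibitem{yoshioka} K. Yoshioka. Moduli spaces of stable sheaves on abelian surfaces, Math. Ann. 321 (2001).

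\end{thebibliography}
\end{document}
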